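\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hV}{\widehat V}
\newcommand{\ind}{\mathbf 1}
\newcommand{\nn}{\mathsf n}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal self-normalized concentration for sub-$\psi$ processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

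\begin{document}
\maketitle

\begin{abstract}
We determine, up to a universal constant factor, the best self-normalized inequalities for sub-$\psi$ processes in $\R^d$ with super-Gaussian $\psi$. We give explicit time-uniform confidence regions, and prove that every valid rotation-invariant region contains one of them scaled by $1/70$. The resulting closed-form bound improves both the log-determinant bound of Chugg and Ramdas and the condition number bound of Whitehouse, Wu and Ramdas. The converse shows that, outside the sub-Gaussian case, no bound can depend on the log-determinant alone. When the variance proxy is predictable, we prove a Bernstein inequality in Hilbert spaces that assumes only directional exponential moments. Its linear term involves a determinant regularized at the scale of the failure probability, which is unavoidable. For bounded increments, its linear term involves no determinant at all.
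\end{abstract}

\section{Introduction}

Let $(S_t)$ be a process in $\R^d$ and let $(V_t)$ be positive semidefinite matrices that measure its accumulated variance. A self-normalized inequality bounds $\|S_t\|_{\hV_t^{-1}}$ at all times with probability $1-\delta$, where $\hV_t=V_t+U_0$ for a fixed regularizer $U_0\succ0$. Write
\begin{equation}\label{eq:notation}
\upsilon=\gamma_{\min}(U_0),\qquad \gamma_t=\gamma_{\min}(\hV_t),\qquad D_t=\log\frac{\det\hV_t}{\det U_0},\qquad \Delta_t=\frac{D_t}2+\log\frac2\delta ,
\end{equation}
and let $\alpha_t$ be the least $\alpha$ with $U_0\preceq\alpha\hV_t$. For sub-Gaussian processes the radius $\sqrt{2\Delta_t}$ is classical \cite{pena2004,abbasi2011}. For the much larger class of sub-$\psi$ processes, Chugg and Ramdas \cite[Theorem 4.5]{chugg} prove that
\begin{equation}\label{eq:CR}
\|S_t\|_{\hV_t^{-1}}\le\frac{2\sqrt\upsilon}{1-\sqrt{\alpha_t}}\,(\psi^*)^{-1}\Big(\frac{\widetilde\Delta_t}{2\upsilon}\Big),
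\end{equation}
where $\widetilde\Delta_t$ exceeds $\Delta_t$ by an iterated logarithm. They ask whether the factor $(1-\sqrt{\alpha_t})^{-1}$ is needed, whether $\upsilon$ can be replaced by the growing quantity $\gamma_{\min}(V_t)$, and whether such bounds survive in infinite dimensions. These are parts of one question:
\begin{quote}
\emph{What is the best self-normalized bound implied by the sub-$\psi$ condition?}
\end{quote}

We answer it up to a universal constant. For sub-gamma processes with scale $c$ and $U_0=\upsilon I$, for example, the answer is
\begin{equation}\label{eq:headline}
\sqrt{\Lambda}+c\sqrt{\frac{\Lambda(d+\Lambda)}{\gamma_t}},\qquad \Lambda=\frac12\log\det\Big(I+\frac{V_t}{\gamma_t+c^2d}\Big)+\log\frac2\delta .
\end{equation}
This radius is sufficient once an iterated logarithm is added to $\Lambda$. It is necessary at every spectrum with $\gamma_{\min}(V_t)+c^2d\ge\upsilon$.

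\subsection{History \& Related Work}

Vector-valued self-normalized bounds begin with the Gaussian mixtures of de la Pe\~na, Klass and Lai \cite{pena2004}, which Abbasi-Yadkori et al.\ \cite{abbasi2011} brought to bandit problems. The sub-$\psi$ condition is due to Howard et al.\ \cite{howard2020}. Whitehouse et al.\ \cite{whitehouse} studied it in $\R^d$ and obtained bounds in terms of $d\log\kappa_t$, where $\kappa_t$ is the condition number of $\hV_t$. Their bound and \eqref{eq:CR} are incomparable.

More is known under stronger hypotheses. Faury et al.\ \cite{faury}, Zhou et al.\ \cite{zhou}, Akhavan et al.\ \cite{akhavan}, Metelli et al.\ \cite{metelli} and Martinez-Taboada et al.\ \cite{martinez} prove Bernstein inequalities when each increment is a scalar noise times a predictable vector. Janz \cite{janz} recently proved a Bennett inequality, with excellent constants, for all Hilbert-valued martingales with bounded increments. By mixing over the regularizer he also obtains bounds in terms of $\log\det(V_t/\gamma_{\min}(V_t))$. He shows that his supermartingale fails under directional moment conditions, and notes that the available directional sub-gamma inequalities are all finite-dimensional. Table~\ref{tab} summarizes the comparison.

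\begin{table}[ht]
\centering\small
\renewcommand\arraystretch{1.35}
\begin{tabular}{r|c|c}
 & \emph{Condition} & \emph{Radius}\\\hline
Whitehouse et al.\ \cite{whitehouse} & sub-gamma & $\sqrt W+cW/\sqrt{\gamma_t}$, \ $W=d\log(2\kappa_t)+L$\\
Chugg and Ramdas \cite{chugg} & sub-gamma & $(1-\sqrt{\alpha_t})^{-1}(\sqrt{\Delta_t}+c\Delta_t/\sqrt\upsilon)$\\
\textbf{Corollary \ref{cor:gamma}} & sub-gamma & \eqref{eq:headline}\\\hline
Metelli et al.\ \cite{metelli} & bounded and rank one & $\sqrt{(1+D_t)L}+cL/\sqrt\upsilon$\\
Janz \cite{janz} & bounded & $\sqrt{\Delta_t}+c\Delta_t/\sqrt\upsilon$\\
\textbf{Theorem \ref{thm:pred}} & bounded or rank one & $\sqrt{\Delta_t}+cL/\sqrt\upsilon$\\
\textbf{Theorem \ref{thm:pred}} & predictable sub-gamma & $\sqrt{\Delta_t}+c\big(L+\sqrt{\nn_\delta(V_t)}\big)/\sqrt\upsilon$
\end{tabular}
\caption{Bernstein-type radii, ignoring constants and the cost of stitching. Here $L=\log(1/\delta)$ and $\nn_\delta$ is defined in \eqref{eq:ndelta}. The last four rows hold in Hilbert spaces.}\label{tab}
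\end{table}

Our proofs draw on several earlier ideas. Truncated Gaussian mixtures appear in \cite{faury}, and stitching in \cite{howard2021}. A term like $\sqrt{d\log(1/\delta)}$ is familiar from norm bounds for a single sub-exponential vector \cite{zhivotovskiy,gupta}. The duality behind our converse follows the principle that e-variables for the scalar sub-$\psi$ hypothesis are dominated by mixtures \cite{larsson}. Section~\ref{sec:pred} uses the one-step expansion of $\|S_t\|^2_{\hV_t^{-1}}$ from \cite{dani,zhou,metelli}, together with a multiscale variant of the spectral splitting in \cite{akhavan}.

\subsection{Contributions and outline}

Section~\ref{sec:upper} gives our bounds for general sub-$\psi$ processes. Theorem~\ref{thm:closed} is the improvement of \eqref{eq:CR}. It replaces $\upsilon$ by $\gamma_t$, remains finite when $V_t$ is singular, and needs no extra hypothesis.

Section~\ref{sec:lower} proves the converse, Theorem~\ref{thm:converse}, which matches our confidence regions including their stitching weights. It implies that the factor $(1-\sqrt{\alpha_t})^{-1}$ can be reduced to $(1-\alpha_t)^{-1/2}$, but to no smaller power.

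Section~\ref{sec:pred} treats predictable variance proxies in Hilbert spaces. Complete proofs are in Appendix~\ref{app}.

\section{Preliminaries}

All processes are adapted to a filtration $(\mathcal F_t)_{t\ge0}$, with $S_0=0$ and $V_t\succeq0$. We write $\E_{t-1}$ for $\E[\,\cdot\mid\mathcal F_{t-1}]$.

\begin{definition}[\cite{howard2020,whitehouse,chugg}]
Let $\psi:[0,\lambda_{\max})\to[0,\infty)$. The pair $(S_t,V_t)$ is \emph{sub-$\psi$} if, for each unit vector $\theta$ and each $\lambda\in[0,\lambda_{\max})$, the process $\exp\{\lambda\la\theta,S_t\ra-\psi(\lambda)\la\theta,V_t\theta\ra\}$ is dominated by a nonnegative supermartingale with initial value at most one.
\end{definition}

As in the main theorems of \cite{chugg}, we assume that $\psi$ is strictly convex and twice continuously differentiable, that $\psi(0)=\psi'(0)=0$, and that $\psi$ is \emph{super-Gaussian}:
\[
\varphi(\lambda):=2\psi(\lambda)/\lambda^2\quad\text{is nondecreasing.}
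\]
For the lower bounds we also assume $\psi''(0)>0$, as in \cite{whitehouse}. The usual sub-Gaussian, sub-Poisson, sub-exponential and sub-gamma functions all qualify. The last of these is $\psi_{G,c}(\lambda)=\lambda^2/(2(1-c\lambda))$ on $[0,1/c)$.

The inverse of the convex conjugate is $(\psi^*)^{-1}(x)=\inf_{0<\lambda<\lambda_{\max}}(x+\psi(\lambda))/\lambda$. Since $\psi(\lambda/\sqrt a)\le\psi(\lambda)/a$ for $a\ge1$, it satisfies
\begin{equation}\label{eq:scaling}
\sqrt a\,(\psi^*)^{-1}(x)\le(\psi^*)^{-1}(ax)\le a\,(\psi^*)^{-1}(x),\qquad a\ge1 .
\end{equation}

\textbf{Notation.} We write $\|v\|_A^2=\la v,Av\ra$, and $a\vee b$ and $a\wedge b$ for the maximum and minimum. The eigenvalues of $V$ are $\gamma_i(V)$. The letters $C,C',C_0$ denote absolute constants, and $C$ and $C'$ may change from line to line. A bound that holds simultaneously for all $t$ holds at every finite stopping time.

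\section{General Sub-$\psi$ Processes}\label{sec:upper}

\subsection{A confidence ellipsoid for each $\lambda$}

Fix $U_0\succeq0$; the choice $U_0=0$ is allowed here. For $0<\lambda<\lambda_{\max}$, $\delta\in(0,1)$ and $V\succeq0$, define
\begin{align}
F=F_\lambda(V,\delta)&=\frac12\log\frac{\det\big(\psi(\lambda)(V+U_0)+2dI\big)}{\det\big(\psi(\lambda)U_0+2dI\big)}+\log\frac2\delta,\label{eq:F}\\
\mathcal E_\lambda(V,\delta)&=\big\{s\in\R^d:\ \lambda^2\|s\|^2_{M^{-1}}\le2F\big\},\qquad M=2\psi(\lambda)(V+U_0)+4(d\vee2F)I .\notag
\end{align}

\begin{theorem}\label{thm:ellipsoid}
Let $(S_t,V_t)$ be sub-$\psi$. With probability at least $1-\delta$, we have $S_t\in\mathcal E_\lambda(V_t,\delta)$ for all $t$. On this event, whenever $\gamma_t>0$,
\begin{equation}\label{eq:line}
\|S_t\|^2_{\hV_t^{-1}}\le\frac{4F}{\lambda^2}\Big(\psi(\lambda)+\frac{2(d\vee2F)}{\gamma_t}\Big),\qquad F=F_\lambda(V_t,\delta).
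\end{equation}
\end{theorem}

The proof, in Appendix~\ref{pf:ellipsoid}, mixes over a Gaussian restricted to the unit ball. We add $4dI$ to the precision of this Gaussian, so the restriction costs only $\log2$. For $\psi(\lambda)=\lambda^2/2$, the right side of \eqref{eq:line} tends to the classical value $2\Delta_t$ as $\lambda\to\infty$. Apart from the $\log2$, the theorem also improves the line-crossing inequality of \cite{chugg} on every path.

\begin{proposition}\label{prop:compare}
If $U_0\succ0$, the right side of \eqref{eq:line} is at most
\[
\bigg(\frac{\Delta_t+2\upsilon\psi(\lambda)}{\lambda\sqrt\upsilon\,(1-\sqrt{\alpha_t})}\bigg)^2,
\]
the squared boundary of \cite[Theorem 4.1]{chugg} at level $\delta/2$.
\end{proposition}

\subsection{Stitching over $\lambda$}

Fix $\lambda_0>0$, and let $\lambda_k=2^k\lambda_0$ and $\mathcal I=\{k\in\mathbb Z:\lambda_k<\lambda_{\max}\}$. By \emph{weights} we mean numbers $w_k\ge0$ with $\sum_{k\in\mathcal I}w_k\le1$. Put
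\[
\mathcal K_w(V)=\bigcap_{k\in\mathcal I:\,w_k>0}\mathcal E_{\lambda_k}(V,\delta w_k).
\]
Theorem~\ref{thm:ellipsoid} and a union bound give
\begin{equation}\label{eq:region}
P\big(S_t\in\mathcal K_w(V_t)\text{ for all }t\big)\ge1-\delta .
\end{equation}
Selecting one ellipsoid at each time yields a closed form.

\begin{theorem}\label{thm:closed}
Let $(S_t,V_t)$ be sub-$\psi$ and let $U_0\succ0$. Put $\rho_t=\gamma_t+d/\sup\psi$, with $d/\infty=0$, and
\[
\Lambda_t=\frac12\log\frac{\det(\hV_t+\rho_tI)}{\det(U_0+\rho_tI)}+\log\log\frac{e\gamma_t}\upsilon+\log\frac2\delta .
\]
With probability at least $1-\delta$, for all $t$,
\begin{equation}\label{eq:closed}
\|S_t\|_{\hV_t^{-1}}\le C\sqrt{\frac{\gamma_t\Lambda_t}{d+\Lambda_t}}\;(\psi^*)^{-1}\Big(\frac{d+\Lambda_t}{\gamma_t}\Big).
\end{equation}
Moreover, the right side is at most
\begin{equation}\label{eq:alpha}
\frac{C'\sqrt{\gamma_t}}{\sqrt{1-\alpha_t}}\;(\psi^*)^{-1}\Big(\frac{\Delta_t}{\gamma_t}\Big).
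\end{equation}
\end{theorem}

By \eqref{eq:scaling}, the radius \eqref{eq:alpha} is never more than a constant times \eqref{eq:CR}. The first term of $\Lambda_t$ is also at most $\frac d2\log(1+\kappa_t)$, so \eqref{eq:closed} contains the bound of \cite{whitehouse} up to constants. Thus one inequality dominates both earlier ones.

For the sub-gamma case, fix $c,\upsilon>0$ and define
\[
\mathcal R(V,\ell)=\sqrt\Lambda+c\sqrt{\frac{\Lambda(d+\Lambda)}\gamma},\qquad \gamma=\gamma_{\min}(V)+\upsilon,\quad\Lambda=\frac12\log\det\Big(I+\frac V{\gamma+c^2d}\Big)+\ell .
\]

\begin{corollary}\label{cor:gamma}
Let $(S_t,V_t)$ be sub-$\psi_{G,c}$ and let $U_0=\upsilon I$. With probability at least $1-\delta$, for all $t$,
\[
\|S_t\|_{\hV_t^{-1}}\le C\,\mathcal R\Big(V_t,\ \log\frac2\delta+\log\log\frac{e\gamma_t}\upsilon\Big).
\]
\end{corollary}

\begin{remark}
Once $V_t\succeq U_0$ we have $\alpha_t\le1/2$. For $\psi=\psi_{G,c}$, the radius \eqref{eq:alpha} is then of order $\sqrt{\Delta_t}+c\Delta_t/\sqrt{\gamma_{\min}(V_t)}$, the form conjectured in \cite[Section 4.3]{chugg}. For $V_t=tI$ and $\upsilon=1$, Corollary~\ref{cor:gamma} gives the Bernstein rate $\|S_t/t\|\le C(\sqrt{N/t}+cN/t)$ with $N=d+\log(2/\delta)+\log\log(et)$.
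\end{remark}

\section{Optimality}\label{sec:lower}

In this section $\mathcal E_\lambda$ and $\mathcal K_w$ are formed with $U_0=0$. A \emph{region} is a Borel set $\mathcal C$ of pairs $(s,V)$ with $V\succ0$. It is \emph{invariant} if it is preserved by $(s,V)\mapsto(Os,OVO^\intercal)$ for every orthogonal $O$. It is \emph{valid} if $P((S_1,V_1)\in\mathcal C)\ge1-\delta$ for every sub-$\psi$ process with $V_1\succ0$. Validity is required at only one time, which makes the next result stronger.

\begin{theorem}\label{thm:converse}
Let $\delta\le1/20$ and let $\mathcal C$ be a valid invariant region. Then there are weights $w$ such that
\[
\tfrac1{70}\,\mathcal K_w(V)\subseteq\{s:(s,V)\in\mathcal C\}\qquad\text{for every }V\succ0 .
\]
\end{theorem}

Together with \eqref{eq:region}, this describes all valid invariant regions up to a factor of $70$. There is no gap in the dimension, the spectrum, the function $\psi$, or the stitching cost. The proof is in Appendix~\ref{pf:converse}. A minimax argument produces a mixture over spheres that exceeds $1/\delta$ everywhere outside $\mathcal C$, and we show that this mixture stays below $1/\delta$ on $\frac1{70}\mathcal K_w$.

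Call a Borel function $B$ of the eigenvalues of $V$ a \emph{valid boundary} if the region $\{\|s\|_{(V+\upsilon I)^{-1}}\le B(V)\}$ is valid. Since $w_k\le1$, we have $\mathcal K_w(V)\supseteq\bigcap_\lambda\mathcal E_\lambda(V,\delta)$. Taking $s$ along a bottom eigenvector of $V$ shows that, for $\delta\le1/20$, every valid boundary obeys
\begin{equation}\label{eq:pointwise}
70^2B(V)^2\ge\inf_{0<\lambda<\lambda_{\max}}\frac{2F_\lambda}{\gamma_{\min}(V)+\upsilon}\Big(\varphi(\lambda)\gamma_{\min}(V)+\frac{4(d\vee2F_\lambda)}{\lambda^2}\Big),\qquad F_\lambda=F_\lambda(V,\delta).
\end{equation}

\begin{corollary}\label{cor:lower}
Let $\delta\le1/20$.
\begin{enumerate}
\item[(a)] For $\psi=\psi_{G,c}$, every valid boundary satisfies $B(V)\ge\mathcal R(V,\log(2/\delta))/C$ at every $V\succ0$ with $\gamma_{\min}(V)+c^2d\ge\upsilon$.
\item[(b)] Suppose that $\lambda_{\max}<\infty$ or that $\varphi$ is unbounded, and let $\upsilon=1$. Then there is no nondecreasing $b:[0,\infty)\to[0,\infty)$ for which $b(\log\det(I+V))$ is a valid boundary in every dimension.
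\end{enumerate}
\end{corollary}

Part (b) is a dichotomy. In the one remaining case the process is sub-Gaussian with proxy $(\sup\varphi)V_t$, and the classical bound supplies such a function $b$. Part (b) does not conflict with \eqref{eq:CR}, where the dimension enters through the inequality $\Delta_t/(1-\sqrt{\alpha_t})\ge d$.

Now take $V=I/d$ and $c=\upsilon=1$, with $\delta$ fixed. Then $\Delta_t$ and $\gamma_t$ are of order one and $1-\alpha_t=1/(d+1)$, while part (a) forces $B(V)\ge\sqrt d/C$. So the exponent of $1-\alpha_t$ in \eqref{eq:alpha} is sharp.

\section{A Dimension-Free Bernstein Inequality}\label{sec:pred}

The processes behind Theorem~\ref{thm:converse} reveal $S_1$ and $V_1$ together. In many applications the variance proxy is known one step ahead, and then the dimension can be removed.

Let $\mathcal H$ be a separable Hilbert space. Let $S_t=\sum_{s\le t}X_s$ and $V_t=\sum_{s\le t}\Sigma_s$, where each $\Sigma_s$ is an $\mathcal F_{s-1}$-measurable positive trace-class operator, and assume
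\begin{equation}\label{eq:P}
\E_{s-1}\exp\la\theta,X_s\ra\le\exp\big\{\tfrac12\la\theta,\Sigma_s\theta\ra\big\}\qquad\text{whenever }\|\theta\|\le1/c .
\end{equation}
Conditionally sub-$\psi$ increments satisfy \eqref{eq:P} with $c=1/\lambda$ after $\Sigma_s$ is multiplied by $\varphi(\lambda)$. This includes the directional Bernstein moment condition. Centered increments with $\|X_s\|\le c$ satisfy it with $\Sigma_s$ equal to twice the conditional covariance.

Let $U_0$ be a bounded self-adjoint operator whose spectrum has infimum $\upsilon>0$. Let $D_t=\log\det(I+U_0^{-1/2}V_tU_0^{-1/2})$, using the Fredholm determinant. The role of the dimension is played by
\begin{equation}\label{eq:ndelta}
\nn_\delta(V)=\sum_i\log\Big(1+\frac{\gamma_i(V)\wedge c^2}{c^2\delta}\Big)\ \le\ \log\det\Big(I+\frac V{c^2\delta}\Big).
\end{equation}

\begin{theorem}\label{thm:pred}
Assume \eqref{eq:P}. Let $\delta\le1/3$, $L=\log(1/\delta)$ and $n\ge0$. With probability at least $1-\delta$, for all $t$ such that $\nn_\delta(V_t)\le n$,
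\begin{equation}\label{eq:pred}
\|S_t\|_{\hV_t^{-1}}\le C\Big(\sqrt{D_t+L}+c\,\frac{L+\sqrt n}{\sqrt\upsilon}\Big).
\end{equation}
With the same probability, \eqref{eq:pred} holds for all $t$, with no condition on $\nn_\delta(V_t)$,
\begin{enumerate}
\item[(a)] with $n=0$, if $\|X_s\|\le c$ for all $s$;
\item[(b)] with $n=rL$, if every $\Sigma_s$ has rank at most $r$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{pf:pred}. In case (a), and in case (b) with $r=1$, the radius is $C(\sqrt{D_t+L}+cL/\sqrt\upsilon)$. The determinant and $L$ combine additively, and the determinant is absent from the linear term. Each earlier bound for bounded increments in Table~\ref{tab} has only one of these two features. For fixed $\delta$, $c$ and $\upsilon$, our radius grows as $\sqrt{D_t}$, whereas the Bennett radius of \cite{janz} grows as $D_t/\log D_t$. The latter has much better constants and is preferable when $D_t$ is small relative to $\upsilon/c^2$.

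\begin{remark}
Neither $n$ nor the scale of the regularizer has to be fixed in advance.

First, apply the theorem with $n=2^j$ and $\delta_j=\delta/(2(j+1)^2)$ for $j\ge0$, and use the least $j$ with $\nn_{\delta_j}(V_t)\le2^j$. Since $\nn_{\delta/a}\le a\,\nn_\delta$ for $a\ge1$, this gives \eqref{eq:pred} for all $t$, with $\delta$ replaced by $\delta_t=\delta/(C\log^2(e+\nn_\delta(V_t)))$ and with $n=\nn_{\delta_t}(V_t)$.

Second, take a union bound over the regularizers $U_0+2^j\upsilon I$, and use the $j$ with $2^j\upsilon\le\gamma_t<2^{j+1}\upsilon$. This replaces $\upsilon$ by $\gamma_t$ in \eqref{eq:pred}, at the cost of dividing $\delta$ by $C\log^2(e\gamma_t/\upsilon)$.
\end{remark}

The term $\sqrt{D_t}$ is needed already for sub-Gaussian processes (see the example discussed in \cite[Section 4.2]{chugg}), and the term $cL/\sqrt\upsilon$ is needed for a single exponential variable. The new term is needed as well.

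\begin{proposition}\label{prop:predlower}
For every positive trace-class $\Sigma$ and every $p\in(0,1)$, there is a random vector $X$ that satisfies \eqref{eq:P} with the deterministic proxy $\Sigma$, and such that
\[
\|X\|^2=2c^2\log\det\Big(I+\frac\Sigma{2c^2p}\Big)\qquad\text{with probability at least }p .
\]
\end{proposition}

Take $p=2\delta$ and $U_0=\upsilon I$. It follows that every bound valid under \eqref{eq:P} has radius at least $\frac c2\sqrt{\nn_\delta(V)/\upsilon}$ at every $V\preceq\upsilon I$. For $V=I_d/d$ with $d\ge1/\delta$ and $c=\upsilon=1$, this is of order $\delta^{-1/2}$, although $D_t\le1$. Hence, even with deterministic proxies, no dimension-free bound in terms of $D_t$ can be polynomial in $\log(1/\delta)$.

\section{Conclusion}

Up to a universal factor, the regions $\mathcal K_w$ are all that the sub-$\psi$ condition implies about invariant confidence sets. With an adapted variance proxy the dimension cannot be removed outside the sub-Gaussian case. With a predictable proxy it is replaced by $\nn_\delta(V_t)$, and with bounded increments it disappears.

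Some questions remain. We have not optimized the constants. For predictable proxies we show that each term of \eqref{eq:pred} is needed, but we do not identify the optimal radius at every spectrum, as Theorem~\ref{thm:converse} does for adapted ones. We also do not treat Banach spaces.

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:ellipsoid}}\label{pf:ellipsoid}

For $\|u\|\le1$ let $Z_t(u)=\exp\{\lambda\la u,S_t\ra-\psi(\lambda)\la u,V_tu\ra\}$. Since $\psi(\lambda)\|u\|^2\ge\psi(\lambda\|u\|)$, the sub-$\psi$ condition gives $\E Z_\tau(u)\le1$ for every bounded stopping time $\tau$. Let $H_0=2\psi(\lambda)U_0+4dI$, let $\nu$ be the Gaussian law $\mathcal N(0,H_0^{-1})$, and set
\[
N_t=\int_{\|u\|\le1}Z_t(u)\,\nu(\dd u).
\]
By Tonelli's theorem, $\E N_\tau\le1$ for every bounded stopping time $\tau$. Stopping at the first crossing of $1/\delta$ shows that, with probability at least $1-\delta$, $N_t<1/\delta$ for all $t$.

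Work on this event and fix $t$. Put $H=2\psi(\lambda)\hV_t+4dI$ and $b=\lambda S_t$, and let $\xi\sim\mathcal N(0,H^{-1})$. For $\|m\|\le1/2$, restrict the integral to the ball of radius $1/2$ around $m$. This gives
\[
N_t\ge\sqrt{\frac{\det H_0}{\det H}}\;e^{\la m,b\ra-\frac12\|m\|_H^2}\;\E_\xi\Big[e^{\la\xi,b-Hm\ra}\ind\{\|\xi\|\le\tfrac12\}\Big].
\]
By symmetry of $\xi$, the expectation is at least $P(\|\xi\|\le1/2)$. Since $H\succeq4dI$, this is at least $P(\chi^2_d\le d)$, which is at least $1/2$ because the median of a gamma law lies below its mean \cite{chenrubin}. Therefore
\[
\la m,b\ra-\tfrac12\|m\|_H^2\le F\qquad\text{for all }\|m\|\le\tfrac12 .
\]
If $b\ne0$, take $m=\sqrt{2F}\,M^{-1}b/\|b\|_{M^{-1}}$. Then $\|m\|_H^2\le\|m\|_M^2=2F$, and $\|m\|^2\le1/4$ because $M\succeq8FI$. The last display gives $\sqrt{2F}\,\|b\|_{M^{-1}}\le2F$, that is, $S_t\in\mathcal E_\lambda(V_t,\delta)$. Finally, $M\preceq\big(2\psi(\lambda)+4(d\vee2F)/\gamma_t\big)\hV_t$ gives \eqref{eq:line}. \qed

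\subsection{Proof of Proposition~\ref{prop:compare}}

Drop the index $t$, and let $G(r)=\frac12\log\big(\det(\hV+rI)/\det(U_0+rI)\big)$. Its derivative is $\frac12\Tr[(\hV+rI)^{-1}-(U_0+rI)^{-1}]$, which lies in $[-d/(2r),0]$. Hence
\begin{equation}\label{eq:G}
G(r)\le G(r/a)\le G(r)+\tfrac d2\log a\qquad(a\ge1).
\end{equation}
The first term of \eqref{eq:F} is $G(2d/\psi(\lambda))\le G(0)$, so $F\le\Delta$. From $\hV\succeq U_0/\alpha$ we obtain
\begin{equation}\label{eq:hidden}
\gamma\ge\upsilon/\alpha,\qquad2\Delta\ge d\log(1/\alpha).
\end{equation}
Let $x=\sqrt\alpha$. We may assume $x<1$. Since $\log(1/x)\ge2(1-x)/(1+x)$, we have $d\vee2F\le2\Delta\big(1\vee\frac{1+x}{4(1-x)}\big)$. Thus
\[
\frac{8F(d\vee2F)}\gamma\le\frac{\Delta^2}{\upsilon(1-x)^2}\Big(16x^2(1-x)^2\vee4x^2(1-x^2)\Big)\le\frac{\Delta^2}{\upsilon(1-x)^2}.
\]
So the right side of \eqref{eq:line} is at most $(\Delta^2+4\Delta\upsilon\psi(\lambda))/(\lambda^2\upsilon(1-x)^2)$, which proves the claim. \qed

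\subsection{Proofs of Theorem~\ref{thm:closed} and Corollary~\ref{cor:gamma}}

Let $h(x)=\sup\{\lambda<\lambda_{\max}:\psi(\lambda)\le x\}$. Super-Gaussianity gives $h(x)\le h(ax)\le\sqrt a\,h(x)$ for $a\ge1$. We also have
\begin{equation}\label{eq:h}
x/h(x)\le(\psi^*)^{-1}(x)\le2x/h(x).
\end{equation}
For the upper bound, let $\lambda\uparrow h(x)$. For the lower bound, note that $x/\lambda\ge x/h(x)$ if $\lambda\le h(x)$, and $\psi(\lambda)/\lambda\ge x/h(x)$ by convexity if $\lambda>h(x)$.

Apply \eqref{eq:region} with $\lambda_0=h(d/\upsilon)$ and $w_k=1/(3(1+|k|)^2)$. Fix $t$ and drop it from the notation. Put $K=d+\Lambda$ and $x=K/\gamma$, and choose $k$ with $h(x)/2\le\lambda_k<h(x)$. Then $k\in\mathcal I$ and
\[
|k|\le1+\tfrac12\log_2(K/d)+\tfrac12\log_2(\gamma/\upsilon).
\]
Since $K/d\le1+\Lambda$ and $\Lambda\ge\log2+\log\log(e\gamma/\upsilon)$, it follows that $\log(1/w_k)\le C\Lambda$.

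Next, $\psi(\lambda_k)\le x\wedge\sup\psi$, so
\[
\frac{2d}{\psi(\lambda_k)}\ge\frac{d\gamma}K+\frac d{\sup\psi}\ge\frac{\rho d}K .
\]
By \eqref{eq:G}, the first term of $F=F_{\lambda_k}(V,\delta w_k)$ is at most $G(\rho)+\frac d2\log(1+\Lambda/d)\le G(\rho)+\Lambda/2$. Hence $F\le C\Lambda$. Now \eqref{eq:line} and \eqref{eq:h} give
\[
\|S\|^2_{\hV^{-1}}\le\frac{C\Lambda x}{h(x)^2}\le\frac{C\Lambda}x\big[(\psi^*)^{-1}(x)\big]^2,
\]
which is \eqref{eq:closed}.

To prove \eqref{eq:alpha}, evaluate $\hV$ at a bottom eigenvector of $U_0$. This gives $\gamma/\upsilon\le\gamma_{\max}(U_0^{-1/2}\hV U_0^{-1/2})\le e^D$, so $\Lambda\le3\Delta$. By \eqref{eq:scaling}, the right side of \eqref{eq:closed} is nondecreasing in $\Lambda$, and is at most
\[
C\sqrt{3+d/\Delta}\,\sqrt\gamma\,(\psi^*)^{-1}(\Delta/\gamma).
\]
By \eqref{eq:hidden}, $d/\Delta\le2/(1-\alpha)$. This proves the theorem.

For the corollary, a sub-$\psi_{G,c}$ process is sub-$\widetilde\psi$ for $\widetilde\psi(\lambda)=\lambda^2$ on $[0,1/(2c))$. Apply \eqref{eq:closed} to $\widetilde\psi$. Here $\rho_t=\gamma_t+4c^2d$, and $(\widetilde\psi^*)^{-1}(x)\le2\sqrt x+4cx$ by \eqref{eq:h}. \qed

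\subsection{Proof of Theorem~\ref{thm:converse}}\label{pf:converse}

Let $\sigma$ be the uniform law on the unit sphere. For $y\in\R^d$ and $A\succeq0$,
\begin{equation}\label{eq:sphere}
\log\int e^{\la u,y\ra}\,\dd\sigma\le\frac{\|y\|^2}{2d}\wedge\|y\|,\qquad\int e^{-\frac12\la u,Au\ra}\,\dd\sigma\le\det(I+A/d)^{-1/2}.
\end{equation}
The first bound follows from $|\la u,y\ra|\le\|y\|$ and $\int u_1^{2j}\,\dd\sigma\le(2j-1)!!/d^j$. For the second, use $e^{-z/2}\le(1+z/d)^{-d/2}$ together with the identity $\int\la u,Tu\ra^{-d/2}\,\dd\sigma=(\det T)^{-1/2}$ for $T\succ0$. This identity is the volume of an ellipsoid in polar coordinates.

Let $\mathcal B$ be the set of pairs $x=(s,V)$ with $V\succ0$ that lie outside $\mathcal C$. We may assume that it is nonempty. For $k\in\mathcal I$ put
\[
m_k(x)=\int\exp\big\{2\lambda_k\la u,s\ra-\psi(\lambda_k)\la u,Vu\ra\big\}\,\dd\sigma(u).
\]

\emph{Step 1: every finitely supported law $p$ on $\mathcal B$ satisfies $\sup_k\sum_xp(x)m_k(x)\ge1/\delta$.}
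Suppose not. Then there are $q\in(\delta,1)$ and $\eta\in(0,1)$ with $q\sum_xp(x)m_k(x)\le1-\eta$ for all $k$. Define a process that starts at $(0,0)$ and is constant from time one, as follows. With probability $q$, let $(S_1,V_1)=(Os,OVO^\intercal)$, where $(s,V)\sim p$ and $O$ is an independent Haar orthogonal matrix. Otherwise let $(S_1,V_1)=(0,TI)$, for a large constant $T$.

Let $R$ bound $\|s\|$ on the support of $p$, and let $a=\psi''(0)/2$, so that $\psi(\lambda)\ge a\lambda^2$. Every $\lambda\in(0,\lambda_{\max})$ lies in $[\lambda_k,2\lambda_k)$ for some $k\in\mathcal I$. By the symmetry $u\mapsto-u$ and the monotonicity of $\cosh$ and $\psi$, every unit vector $\theta$ satisfies
\[
\E e^{\lambda\la\theta,S_1\ra-\psi(\lambda)\la\theta,V_1\theta\ra}\le\min\{1-\eta,\ q\cosh(\lambda R)\}+(1-q)e^{-aT\lambda^2}.
\]
If $aT\lambda^2\ge\log(1/\eta)$, the right side is at most one. Otherwise $1-e^{-aT\lambda^2}\ge aT\lambda^2(1-\eta)/\log(1/\eta)$ by concavity, and $\cosh(\lambda R)-1\le\lambda^2R^2$ provided $T$ is large. So for large $T$ the right side is at most one for all $\lambda$, and the process is sub-$\psi$. By invariance it lies in $\mathcal B$ at time one with probability at least $q>\delta$. This contradicts validity.

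\emph{Step 2: choice of weights.}
Let $\overline{\mathcal I}$ be the closure of $\mathcal I$ in the compact space $\mathbb Z\cup\{\pm\infty\}$. Since $V\succ0$ and $\psi(\lambda)\ge a\lambda^2$, the map $k\mapsto m_k(x)$ extends continuously to $\overline{\mathcal I}$, with $m_{-\infty}=1$ and $m_{+\infty}=0$.

The probability measures $w$ on $\overline{\mathcal I}$ form a weakly compact convex set. The function $(w,p)\mapsto\sum_xp(x)\int m_k(x)\,\dd w(k)$ is affine in each argument and continuous in $w$. For such a function, Fan's minimax theorem \cite{fan} states that $\max_w\inf_p=\inf_p\max_w$. By Step 1, there is therefore a $w$ with
\begin{equation}\label{eq:dual}
\int m_k(x)\,\dd w(k)\ge1/\delta\qquad\text{for all }x\in\mathcal B .
\end{equation}
Its masses $w_k$, $k\in\mathcal I$, are our weights.

\emph{Step 3: \eqref{eq:dual} fails when $s\in\epsilon\mathcal K_w(V)$ with $\epsilon=1/70$.}
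For $k\in\mathcal I$ write $A_k=2\psi(\lambda_k)V$ and $G_k=\frac12\log\det(I+A_k/(4d))$. If $w_k>0$, also write
\[
\ell_k=\log\frac2{\delta w_k},\qquad F_k=G_k+\ell_k,\qquad\mu_k=4(d\vee2F_k).
\]
Indices with $w_k=0$ contribute nothing to \eqref{eq:dual}, so we consider only the others. For these, our assumption reads
\[
\lambda_k^2\|s\|^2_{(A_k+\mu_kI)^{-1}}\le2\epsilon^2F_k .
\]
Treating the cases $\mu_k=4d$ and $\mu_k=8F_k$ separately in \eqref{eq:sphere} shows that, for $0\le z\le1$,
\begin{equation}\label{eq:sphere2}
\|y\|^2\le z^2F_k\mu_k\quad\Longrightarrow\quad\log\int e^{\la u,y\ra}\,\dd\sigma\le\sqrt8\,zF_k .
\end{equation}

\emph{Indices with $e^{2G_k}\ge2$.} Let $b=4\lambda_ks$ and $y=(A_k+\mu_kI)^{-1}b$, so that $\|y\|^2_{A_k}+\mu_k\|y\|^2\le32\epsilon^2F_k$. Completing the square gives
\[
\la u,b\ra-\tfrac12\|u\|^2_{A_k}\le\tfrac12\|y\|^2_{A_k}+\la u,\mu_ky\ra .
\]
By \eqref{eq:sphere2} with $z=\sqrt{32}\,\epsilon$,
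\[
\log\int e^{\la u,b\ra-\frac12\|u\|_{A_k}^2}\,\dd\sigma\le(16\epsilon^2+16\epsilon)F_k\le F_k/4 .
\]
The Cauchy--Schwarz inequality and the second bound in \eqref{eq:sphere} now give
\[
m_k\le e^{F_k/8-G_k/2}=e^{\ell_k/8-3G_k/8},\qquad\text{so}\qquad w_km_k\le(2/\delta)^{1/8}e^{-3G_k/8}.
\]
We have $A_{k+1}\succeq4A_k$, and $\det(I+zA)-1$ is a polynomial in $z$ with nonnegative coefficients and no constant term. Hence $e^{2G_{k+1}}-1\ge4(e^{2G_k}-1)$. If $k_0$ is the first index with $e^{2G_k}\ge2$, it follows that $e^{G_{k_0+j}}\ge2^j$. These indices therefore contribute at most
\[
(2/\delta)^{1/8}\sum_{j\ge0}2^{-3j/8}\le4.4\,(2/\delta)^{1/8}.
\]

\emph{Indices with $e^{2G_k}<2$.} Here $A_k\preceq4dI\preceq\mu_kI$ and $F_k\le\frac32\ell_k$. Thus $\|2\lambda_ks\|^2\le16\epsilon^2F_k\mu_k$, and \eqref{eq:sphere2} gives
\[
\log m_k\le f_k:=\log\int e^{2\lambda_k\la u,s\ra}\,\dd\sigma\le17\epsilon\ell_k\le\ell_k/4 .
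\]
The indices with $f_k\le1$, together with the points $\pm\infty$, contribute at most $e$. For the rest,
\[
w_km_k\le w_k^{1/2}e^{f_k}=(2/\delta)^{1/2}e^{f_k-\ell_k/2}\le(2/\delta)^{1/2}e^{-f_k}.
\]
Jensen's inequality gives $f_{k+1}\ge2f_k$, so they contribute at most $(2/\delta)^{1/2}\sum_{j\ge0}e^{-2^j}\le0.53\,(2/\delta)^{1/2}$.

Altogether, for $\delta\le1/20$,
\[
\int m_k\,\dd w\le e+0.53\,(2/\delta)^{1/2}+4.4\,(2/\delta)^{1/8}<1/\delta .
\]
By \eqref{eq:dual}, $(s,V)\notin\mathcal B$. \qed

\subsection{Proof of Corollary~\ref{cor:lower}}

(a) Let $g=\gamma_{\min}(V)$, $\gamma=g+\upsilon$ and $r_0=\gamma+c^2d$, and let $\Lambda$ be as in $\mathcal R(V,\log(2/\delta))$. Then $\gamma\mathcal R^2\le2(r_0\Lambda+c^2\Lambda^2)$. Given $\lambda<1/c$, put
\[
r=4d/\lambda^2>4c^2d,\qquad F=\log(2/\delta)+\tfrac12\log\det(I+V/r).
\]
Since $\varphi\ge1$, we have $F_\lambda\ge F$. By \eqref{eq:pointwise}, it suffices to show that
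\[
T:=F\big(g+r(1\vee F/d)\big)\ge\tfrac14\max\{r_0\Lambda,\ c^2\Lambda^2\}.
\]
If $r\le r_0$, then $F\ge\Lambda$. The hypothesis $\upsilon\le g+c^2d$ gives $g+r\ge r_0/2$, and $r/d\ge4c^2$. Both bounds follow.

Now let $r=xr_0$ with $x>1$. Concavity of the logarithm gives $xF\ge\Lambda$, so $T\ge r_0\Lambda$. For $a\ge0$,
\[
\log\frac{1+a}{1+a/x}\le\log(1+a\wedge x)\le\sqrt{a\wedge x}\le\sqrt{2x\log(1+a/x)} .
\]
Sum this over $a=\gamma_i(V)/r_0$ and use Cauchy--Schwarz to get $\Lambda\le F+\sqrt{dxF}$. Hence $\Lambda^2\le4xF(d\vee F)$. Since $r_0\ge c^2d$, we conclude that $T\ge c^2xF(d\vee F)\ge c^2\Lambda^2/4$.

(b) Take $V=I/d$, so that $\log\det(I+V)\le1$. The expression minimized in \eqref{eq:pointwise} is at least $F_\lambda\big(\varphi(\lambda)/d+4d/\lambda^2\big)$. Moreover,
\[
F_\lambda\ge\log2\qquad\text{and}\qquad F_\lambda\ge\frac d4\Big(1\wedge\frac{\psi(\lambda)}{2d^2}\Big).
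\]
Therefore $70^2b(1)^2\ge\inf_\lambda\max\{d/\lambda^2,\ \varphi(\lambda)/4\}$. Under either hypothesis the right side tends to infinity with $d$. \qed

\subsection{Proof of Theorem~\ref{thm:pred}}\label{pf:pred}

By rescaling we may take $c=1$. Note that $L>1$. Passing to regular conditional laws, \eqref{eq:P} also holds for predictable $\theta$. Letting $\theta\to0$ shows that $\E_{s-1}\la\theta,X_s\ra^2\le\la\theta,\Sigma_s\theta\ra$.

We write $\ind[V\le v]$ for a spectral projection, and use two deterministic facts:
\begin{equation}\label{eq:traces}
\sum_{s\le t}\Tr(\hV_s^{-1}\Sigma_s)\le D_t,\qquad\sum_{s\le t}\Tr\big(\ind[V_s\le v]\,\Sigma_s\big)\le\sum_i\gamma_i(V_t)\wedge v .
\end{equation}
The first holds because $D_s-D_{s-1}=-\log\det(I-\hV_s^{-1/2}\Sigma_s\hV_s^{-1/2})$. For the second, $\sum_i\gamma_i(V)\wedge v$ is the minimum of $\Tr((I-\Pi)V)+v\rank\Pi$ over finite-rank projections $\Pi$, and the minimum is attained at $\Pi=\ind[V>v]$. Use the minimizer for $V_s$ as a competitor for $V_{s-1}$, and sum over $s$.

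Throughout, let $L_k=2^{k/2}L$ for $k\ge0$, so that $\sum_ke^{-L_k}\le3\delta$. Also let
\[
Z_t=\|S_t\|^2_{\hV_t^{-1}},\qquad Q_t=\sum_{s\le t}\|X_s\|^2_{\hV_s^{-1}} .
\]
The first lemma reduces $Z_t$ to $Q_t$. The other two control $Q_t$.

\begin{lemma}\label{lem:reduce}
With probability at least $1-3\delta$, $Z_t\le\max\{3Q_t,\ 8L+64L^2/\upsilon\}$ for all $t$.
\end{lemma}

\begin{proof}
Let $y_s=\hV_s^{-1}S_{s-1}$. This vector is predictable, and $\|y_s\|^2\le Z_{s-1}/\upsilon$. We have
\[
Z_{s-1}\ge2\la y_s,S_{s-1}\ra-\|y_s\|^2_{\hV_{s-1}}=\|S_{s-1}\|^2_{\hV_s^{-1}}+\|y_s\|^2_{\Sigma_s}.
\]
Expanding $Z_s$ therefore gives
\[
Z_s\le Z_{s-1}+2\xi_s+\|X_s\|^2_{\hV_s^{-1}},\qquad\xi_s=\la y_s,X_s\ra-\tfrac12\|y_s\|^2_{\Sigma_s}.
\]
Put $z_k=2^k(8L+64L^2/\upsilon)$, $\eta_k=1\wedge\sqrt{\upsilon/z_k}$ and $N^k_t=\sum_{s\le t}\xi_s\ind\{Z_{s-1}\le z_k\}$. By \eqref{eq:P} and $\eta_k^2\le\eta_k$, the process $\exp(\eta_kN_t^k)$ is a supermartingale. By Ville's inequality, with probability at least $1-3\delta$,
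\[
N_t^k\le L_k/\eta_k\le z_k/8\qquad\text{for all }k\text{ and }t .
\]
On this event, if $Q_t\le\frac34z_k$, induction on $s\le t$ gives $Z_s\le Q_s+2N_s^k\le z_k$. Take the least such $k$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $B_s$ be predictable positive operators. Suppose that, for constants $a,\beta,m>0$,
\[
\Tr B_s\le a,\qquad\|B_s^{1/2}\Sigma_sB_s^{1/2}\|\le a,\qquad\|B_s\|\le\beta,\qquad\sum_{s\ge1}\Tr(B_s\Sigma_s)\le m .
\]
Then for every $x>0$,
\[
P\Big(\sum_{s\ge1}\|X_s\|^2_{B_s}>128(ax+\beta x^2)\Big)\le\frac{e^{Cm/a}-1}{e^x-1}.
\]
\end{lemma}

\begin{proof}
Replace $\beta$ by $\beta\wedge a$ and divide $B_s$ by $16a$. We may thus assume that $\beta\le a=1/16$. Let $\Phi(y)=\frac18\big(y\wedge\sqrt{y/\beta}\big)$.

Condition on $\mathcal F_{s-1}$, write $B=B_s$, and draw $\theta\sim\mathcal N(0,B)$ independently. Define
\[
\mathcal J(v)=\E_\theta\big[(\cosh\la\theta,v\ra-1)\ind\{\|\theta\|\le1\}\big].
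\]
We claim that $e^{\Phi(y)}-1\le C\mathcal J(v)$, where $y=\|v\|_B^2$. Assume $y>0$ and write $\theta=gBv/\sqrt y+\theta'$. Here $g=\la\theta,v\ra/\sqrt y$ is standard normal and independent of $\theta'$. We have $\|Bv\|/\sqrt y\le\sqrt\beta$, and $P(\|\theta'\|\le1/2)\ge3/4$ by Markov's inequality.

If $1\le b\le1/(4\sqrt\beta)$, then $\|\theta\|\le1$ on the event $\{b\le|g|\le b+1,\ \|\theta'\|\le1/2\}$. This event has probability at least $e^{-b^2}/C$, so
\[
\mathcal J(v)\ge e^{-b^2}\big(\cosh(b\sqrt y)-1\big)/C .
\]
For $y\le16$, take $b=1$ to get $\mathcal J(v)\ge y/C$, which suffices. For $y>16$, take $b=\frac14(\sqrt y\wedge\beta^{-1/2})$. Then $b\sqrt y=2\Phi(y)\ge4$ and $b^2\le b\sqrt y/4$, so $\mathcal J(v)\ge e^{\Phi(y)}/C$. This proves the claim.

By \eqref{eq:P} and Tonelli's theorem,
\[
\E_{s-1}\mathcal J(X_s)\le\E_\theta e^{\frac12\la\theta,\Sigma_s\theta\ra}-1=\det(I-B^{1/2}\Sigma_sB^{1/2})^{-1/2}-1\le e^{\Tr(B\Sigma_s)}-1 .
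\]
Since $1+C(e^z-1)\le e^{Cz}$ for $C\ge1$, we get $\E_{s-1}\exp\Phi(\|X_s\|_{B_s}^2)\le\exp\{C\Tr(B_s\Sigma_s)\}$. The function $\Phi$ is subadditive, so $Y=\sum_s\|X_s\|^2_{B_s}$ satisfies $\E e^{\Phi(Y)}\le e^{Cm}$. Apply Markov's inequality to the nonnegative variable $e^{\Phi(Y)}-1$, and note that $\Phi(Y)\le x$ implies $Y\le8x\vee64\beta x^2$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $P_s=\ind[V_s\le1]$. With probability at least $1-2\delta$,
\[
\sum_{s\le t}\|P_sX_s\|^2\le C(n+L^2)\qquad\text{for all }t\text{ with }\nn_\delta(V_t)\le n .
\]
\end{lemma}

\begin{proof}
Let $J\ge1$ be the least integer with $2^J\ge L$. For $0\le j\le J$ put
\[
v_j=1\wedge\delta e^{2^j},\qquad k_j(V)=\sum_i1\wedge\frac{\gamma_i(V)}{v_j}.
\]
For $u\ge0$ we have $\sum_{j\ge0}2^j(1\wedge ue^{-2^j})\le C_0\log(1+u)$. This is clear for $u\le e$; for $u>e$, split the sum at $2^j=2\log u$. Applying it with $u=(\gamma_i(V)\wedge1)/\delta$ gives
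\begin{equation}\label{eq:scales}
\sum_{j<J}2^jk_j(V)\le C_0\,\nn_\delta(V).
\end{equation}
The sequences $k_j(V_s)$ and $\nn_\delta(V_s)$ are predictable and nondecreasing in $s$. Split $P_s$ into the mutually orthogonal projections $P_{s,0}=\ind[V_s\le v_0]$ and $P_{s,j}=\ind[v_{j-1}<V_s\le v_j]$ for $1\le j\le J$.

By \eqref{eq:traces} and \eqref{eq:scales},
\[
\E\sum_s\|P_{s,0}X_s\|^2\,\ind\{\nn_\delta(V_s)\le n\}\le v_0C_0n=e\delta C_0n .
\]
So this sum is at most $eC_0n$ with probability at least $1-\delta$.

For $1\le j\le J$, consider the grid of values $a=1+in4^{-j}$ with $1\le i\le\lceil2C_0\rceil2^j$. For each $a$, let $B_s=P_{s,j}\ind\{k_{j-1}(V_s)\le a\}$. The hypotheses of Lemma~\ref{lem:quad} hold with this $a$, with $\beta=1$ and with $m=v_ja$. Indeed, $\rank P_{s,j}\le k_{j-1}(V_s)$ and $\Sigma_s\preceq V_s$, and the value of $m$ follows from \eqref{eq:traces} and $k_j\le k_{j-1}$.

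Since $v_j\le1$, we have $e^{Cm/a}-1\le C'\delta e^{2^j}$. Taking $x$ to be a sufficiently large constant multiple of $2^j$ therefore makes the failure probability over the whole grid at most $\delta2^{-j}$.

If $\nn_\delta(V_t)\le n$, then by \eqref{eq:scales} some grid value satisfies $k_{j-1}(V_t)\le a\le1+k_{j-1}(V_t)+n4^{-j}$. Outside the failure event, this gives
\[
\sum_{s\le t}\|P_{s,j}X_s\|^2\le C\big(2^jk_{j-1}(V_t)+n2^{-j}+4^j\big).
\]
Sum over $j$, using \eqref{eq:scales} and $2^J\le2L$.
\end{proof}

We now prove the theorem. Let $\Pi_s=I-P_s$ and $B_s=\Pi_s\hV_s^{-1}\Pi_s$, so that
\[
Q_t\le2\sum_{s\le t}\|X_s\|^2_{B_s}+\frac2\upsilon\sum_{s\le t}\|P_sX_s\|^2 .
\]
Lemma~\ref{lem:small} controls the second sum. For the first, suppose $\nn_\delta(V_t)\le n$ and let $s\le t$. Then $\rank\Pi_s\le n/L$, so $\Tr B_s\le n/(L\upsilon)$, and $\|B_s\|\le1/\upsilon$. Since $\Pi_s\Sigma_s\Pi_s\preceq\Pi_sV_s\Pi_s\preceq\hV_s$, we also have $\|B_s^{1/2}\Sigma_sB_s^{1/2}\|\le1$. Finally, \eqref{eq:traces} and $\sum_i\gamma_i(V)\wedge1\le\nn_\delta(V)$ give
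\[
\sum_{s\le t}\Tr(B_s\Sigma_s)\le2\sum_{s\le t}\Tr(\hV_s^{-1}\Sigma_s)+\frac2\upsilon\sum_{s\le t}\Tr(P_s\Sigma_s)\le2D_t+\frac{2n}\upsilon .
\]

Put $z_k=2^k\big(L+(n+L^2)/\upsilon\big)$. Apply Lemma~\ref{lem:quad} to $B_s\ind\{D_s\le z_k,\ \nn_\delta(V_s)\le n\}$ with
\[
a=z_k/L_k\ge1\vee\frac n{L\upsilon},\qquad\beta=1/\upsilon,\qquad m=4z_k,\qquad x=C'L_k .
\]
For $C'$ large enough, the resulting sum is at most $Cz_k$ except with probability $e^{-L_k}$. Take a union bound over $k$, and use the least $k$ with $D_t\le z_k$. Together with Lemma~\ref{lem:small}, this shows that, with probability at least $1-5\delta$,
\begin{equation}\label{eq:Q}
Q_t\le C\Big(D_t+L+\frac{n+L^2}\upsilon\Big)\qquad\text{for all }t\text{ with }\nn_\delta(V_t)\le n .
\end{equation}
Lemma~\ref{lem:reduce} now gives \eqref{eq:pred} with probability at least $1-8\delta$. To finish, replace $(\delta,n)$ by $(\delta/8,8n)$. This changes only the constant, because $\nn_{\delta/8}\le8\,\nn_\delta$.

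In case (a), the variables $Y_s=\upsilon\|X_s\|^2_{\hV_s^{-1}}$ lie in $[0,1]$. So $\exp\sum_{s\le t}(Y_s-2\E_{s-1}Y_s)$ is a supermartingale. Ville's inequality and \eqref{eq:traces} give $Q_t\le2D_t+L/\upsilon$ for all $t$, with probability at least $1-\delta$. Apply Lemma~\ref{lem:reduce}.

In case (b), let $\Pi_s$ instead be the projection onto the range of $\Sigma_s$, and again put $B_s=\Pi_s\hV_s^{-1}\Pi_s$. Then $X_s=\Pi_sX_s$ almost surely, so $Q_t=\sum_{s\le t}\|X_s\|^2_{B_s}$. Moreover, $\Tr B_s\le r/\upsilon=n/(L\upsilon)$ and $\Pi_s\Sigma_s\Pi_s=\Sigma_s$. The same application of Lemma~\ref{lem:quad}, now to $B_s\ind\{D_s\le z_k\}$, gives the bound in \eqref{eq:Q} for all $t$. Apply Lemma~\ref{lem:reduce} once more. In both cases, dividing $\delta$ by a constant completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:predlower}}

By rescaling we may take $c=1$. Let $(e_i)$ be an orthonormal eigenbasis of $\Sigma$, and put $a_i^2=2\log(1+\gamma_i(\Sigma)/(2p))$. This sequence is summable. Let $X=\zeta\sum_i\varepsilon_ia_ie_i$, where $\zeta$ is Bernoulli$(p)$, the $\varepsilon_i$ are uniform signs, and all are independent. On $\{\zeta=1\}$, the norm of $X$ has the stated value.

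For $\|\theta\|\le1$, use $\cosh z\le e^{z^2/2}$ and then Jensen's inequality with weights $\theta_i^2$, placing the remaining weight at zero. This gives
\[
\E e^{\la\theta,X\ra}\le1+p\big(e^{\sum_i\theta_i^2a_i^2/2}-1\big)\le1+p\sum_i\theta_i^2\big(e^{a_i^2/2}-1\big)=1+\tfrac12\la\theta,\Sigma\theta\ra ,
\]
which implies \eqref{eq:P}. \qed

\end{document}
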